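\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\nh}{\nabla_h}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dvh}{\operatorname{div}_h}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\ww}{\mathsf w}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\allowdisplaybreaks

\title{The primitive equations as the global-in-time limit of\\ compressible flows with arbitrary finite-energy data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the three-dimensional viscous primitive equations from the compressible Navier--Stokes equations in a thin layer, globally in time and for arbitrary initial data of bounded energy. The aspect ratio $\eps$ and the Mach number $\delta$ tend to zero with $\delta\le\eps^\alpha$, $\alpha>3/4$. The data need not be small, smooth, or close to hydrostatic balance. Thus the vertical acoustic waves may carry energy of order one, and the scaled vertical velocity may be of order $1/\eps$. The main tool is a class of test functions that move with a filtered vertical mass coordinate. If the slow part of the data lies in $H^1$, the limit is the unique global strong solution of the primitive equations, whatever the acoustic part. For well-prepared data the convergence is strong in the dissipation norm.
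\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Hydrostatic approximation for data of finite energy}

Large-scale geophysical flows are modelled by the primitive equations, in which the fluid is hydrostatic and carries no sound. The underlying fluid has neither property. We ask whether it is nevertheless described by the primitive equations for all time, when nothing is known about its initial state except that the energy is bounded.

Consider a barotropic fluid in the layer $\T^2\times(0,\eps\pi)$, where $\T=\mathbb R/2\pi\mathbb Z$. Let the horizontal and vertical eddy viscosities be $1$ and $\eps^2$, and let $\delta$ be the Mach number. Divide the vertical variable and the vertical velocity by $\eps$. In $\Omega=\T^2\times(0,\pi)$ the density $\rho$ and the velocity $u=(v,w)$ then satisfy
\begin{equation}\label{CF}
\begin{cases}
\dt\rho+\dv(\rho u)=0,\\
\dt(\rho v)+\dv(\rho u\otimes v)+\kappa\rho v^\perp+\delta^{-2}\nh p(\rho)=\Delta v,\\
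\eps^2\bigl(\dt(\rho w)+\dv(\rho uw)-\Delta w\bigr)+\delta^{-2}\dz p(\rho)=-\delta^{-1}g\rho+\rho\theta,\\
\dt(\rho\theta)+\dv(\rho u\theta)=\Delta\theta,
\end{cases}
\end{equation}
with $p(\rho)=\rho^\gamma/\gamma$ and
\begin{equation}\label{BC}
w=0,\qquad \dz v=0,\qquad \dz\theta=0\qquad\text{at } z=0,\pi .
\end{equation}
Here $\kappa\in\mathbb R$ is the Coriolis parameter and $g\ge0$ is gravity, scaled so that the stratification is weak. The scalar $\theta$ is a diffusing buoyancy, which acts on the flow only through a force. The choice $\theta\equiv0$ is allowed, and gives the barotropic Navier--Stokes equations.

As $\eps,\delta\to0$, system \eqref{CF} formally becomes the viscous primitive equations
\begin{equation}\label{PE}
\begin{cases}
\dt v_p+u_p\cdot\nabla v_p+\kappa v_p^\perp+\nh P=\Delta v_p,\\
\dz P=\theta_p,\qquad \dv u_p=0,\\
\dt\theta_p+u_p\cdot\nabla\theta_p=\Delta\theta_p,
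\end{cases}
\end{equation}
with $u_p=(v_p,w_p)$ and the boundary conditions \eqref{BC}.

\bigskip

We first review what is known. Global weak solutions of \eqref{PE} go back to Lions, Temam and Wang \cite{LTW}, and global strong solutions to Cao and Titi \cite{CT}. Starting from the \emph{incompressible} Navier--Stokes equations, the hydrostatic limit is understood globally in time. Az\'erad and Guill\'en \cite{AG} proved it for weak solutions, and Li and Titi \cite{LiT} obtained strong convergence with a rate.

For compressible fluids at fixed aspect ratio, Lions and Masmoudi \cite{LM98,LM99} proved the low Mach number limit for general data of finite energy. In a thin layer with isotropic viscosity the limit flow is two-dimensional \cite{BFN}.

Much less is known about the hydrostatic limit of compressible flows. At $\delta=1$ the formal limit is the system of compressible primitive equations. Gao, Ne\v casov\'a and Tang \cite{GNT} considered weak solutions under the assumption that the density does not depend on $z$, which excludes vertical acoustic waves. Liu and Titi \cite{LT}, whose paper is our starting point, gave the first justification in the presence of such waves. They treat an isothermal gas without gravity, for a short time and for Sobolev data with $w=O(1)$ and $\dz\log\rho=O(\eps)$. The subsequent low Mach number limit of the compressible primitive equations is studied in \cite{LTlow}.

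The work closest to ours is that of Lin and Liu \cite{LL}. They pass directly from \eqref{CF} to \eqref{PE}, with $\delta=\eps$ and without buoyancy. Their result is local in time and concerns strong solutions with $w=O(1)$. It requires an isothermal pressure and a gravitational force smaller than the one in \eqref{CF} by a factor $\eps$. They leave the isentropic case open.

\bigskip

The kinetic energy of \eqref{CF} controls $\eps w$, not $w$. Hence in \cite{LT,LL} the vertical acoustic waves have energy $O(\eps^2)$. For general data this energy is of order one, and $w$ is of order $1/\eps$. The flux $\rho wv$ in the horizontal momentum equation is then unbounded, and one cannot pass to the limit in it as it stands. In the incompressible case this difficulty is absent, because $\dz w=-\dvh v$.

Our strategy is suggested by the linear model
\[
\delta\,\dt q+\dz w=0,\qquad \eps^2\dt w+\delta^{-1}\dz q=0,
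\]
in which $\delta q$ is the density perturbation. A solution of unit energy has $w\sim1/\eps$ and frequency $1/(\eps\delta)$. The particles therefore move very fast, but only by a distance of order $\delta$. A test function that moves with them does not see $w$, and it stays close to a fixed function.

Vertical motion preserves the fraction of the mass of a column that lies below a particle. This is the $\sigma$-coordinate of Phillips \cite{Ph}. For a weak solution it has no horizontal regularity, so we build it from the Fourier modes $|n|\le\lambda$ of the density. Calling the result $Z$, we test the horizontal momentum equation with $\phi(t,x,Z)$, in the spirit of the oscillating test functions of homogenization \cite{MT}. Three things have to be checked.
\begin{itemize}
\item The vertical motion missed by $Z$ must be harmless. A commutator estimate bounds its effect by $1/(\eps\lambda^2)$.
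\item The new test function is not divergence free, so it meets the singular pressure. A mode-by-mode estimate for the acoustic waves controls the resulting term when $\delta^2\lambda^3\log\lambda$ is small.
\item What remains is a radiation stress of order one, quadratic in the acoustic waves. We show that it averages to a gradient. For the horizontal waves this is the argument of \cite{LM99}.
\end{itemize}
The two conditions on $\lambda$ are compatible when $\delta\le\eps^\alpha$ with $\alpha>3/4$.

The limit does not inherit an energy inequality with the correct initial energy, since part of that energy is acoustic. To identify the limit, we prove directly that every weak solution of \eqref{PE} satisfies the energy equality.

\bigskip

Sections \ref{ss:prelim} and \ref{ss:main} contain the definitions and the theorems. The uniform estimates are proved in section \ref{s:uniform}, and the limit is taken in section \ref{s:conv}. Section \ref{s:ident} identifies the limit, treats well-prepared data, and ends with the construction of solutions to \eqref{CF}.

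\subsection{Preliminaries}\label{ss:prelim}

Points of $\Omega$ are denoted by $(x,z)$, and the subscript $h$ marks derivatives in $x$. We set
\begin{gather*}
\ol f=\frac1\pi\int_0^\pi f\,dz,\qquad \wt f=f-\ol f,\qquad \eta=z-\frac\pi2,\\
\PP v=v-\nh\Delta_h^{-1}\dvh\ol v,\qquad \ww[v]=-\int_0^z\dvh\wt v\,dz' .
\end{gather*}
Thus $\PP$ is the orthogonal projection onto the fields with $\dvh\ol v=0$. The symbol $\int$ without limits denotes integration over $\Omega$. We write $\|\cdot\|_s$ for the norm of $L^s(\Omega)$ and $L^sX$ for $L^s(0,T;X)$.

All functions are extended to $\T^3$ by reflection in $z$. The extension is odd for $w$ and for the vertical momentum equation, and even for $\rho,v,\theta,\eta$. The Fourier coefficients on $\T^3$ are $\hat f_n$, with $n=(k,m)\in\mathbb Z^2\times\mathbb Z$. Let
\[
H(\rho)=\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma(\gamma-1)},\qquad\text{so that}\qquad p(\rho)=\frac1\gamma+(\rho-1)+(\gamma-1)H(\rho).
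\]
The energy of \eqref{CF} is
\[
E=\int\Bigl(\frac12\rho\bigl(|v|^2+\eps^2w^2\bigr)+\frac{H(\rho)}{\delta^2}+g\,\frac{\rho-1}\delta\,\eta-\rho\theta\eta\Bigr).
\]

The existence theories of \cite{Lions,F,BJ} do not cover viscosities as anisotropic as those in \eqref{CF}. We therefore use a larger class of solutions, of the type considered in \cite{AFN,KNT}, with a defect in the pressure only.

\begin{dfn}\label{d:sol}
A \emph{dissipative solution} of \eqref{CF} with data $(\rho_0,u_0,\theta_0)$ is a triple $(\rho,u,\theta)$ on $[0,\infty)$ with the following properties, for every $T>0$.
\begin{enumerate}
\item We have $\rho\ge0$ and $u,\theta\in L^2H^1$, with $w=0$ at $z=0,\pi$. The functions $\rho$ and $\rho\theta$ are weakly continuous in time in $L^\gamma$, and $\rho u$ is weakly continuous in $L^{2\gamma/(\gamma+1)}$. Their initial values are $\rho_0$, $\rho_0\theta_0$ and $\rho_0u_0$.
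\item There are nonnegative measures $\mathfrak e(t)$ on $\ol\Omega$, weakly-$*$ measurable in $t$, such that \eqref{CF} holds weakly with $p(\rho)+(\gamma-1)\mathfrak e$ in place of $p(\rho)$. The test functions are $C^1$ on $[0,T]\times\T^3$, odd in $z$ for the third equation and even for the others.
\item We have $|\theta|\le\|\theta_0\|_\infty$, $\ \int_0^T\|\nabla\theta\|_2^2\,dt\le\frac12\int\rho_0\theta_0^2$, and, for almost every $t$,
\begin{equation}\label{EI}
E(t)+\frac{\mathfrak e(t)(\ol\Omega)}{\delta^2}+\int_0^t\!\!\int\bigl(|\nabla v|^2+\eps^2|\nabla w|^2\bigr)\le E(0)+\int_0^t\!\!\int\dz\theta .
\end{equation}
\end{enumerate}
\end{dfn}

Finite-energy weak solutions, and in particular smooth solutions, are the case $\mathfrak e=0$.

We call $\psi(t,x,z)$ \emph{admissible} if it is a trigonometric polynomial in $(x,z)$, even in $z$, with coefficients in $C^1([0,T])$. A horizontal field $\phi$ is admissible if its components are admissible and $\PP\phi=\phi$. In that case we put $\phi_3=\ww[\phi]$, so that $\dvh\phi+\dz\phi_3=0$ and $\phi_3=0$ at $z=0,\pi$.

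\begin{dfn}\label{d:PE}
A \emph{weak solution} of \eqref{PE} is a pair $(v_p,\theta_p)$ that belongs to $L^\infty L^2\cap L^2H^1$ for every $T$, is weakly continuous in $L^2$, and satisfies $\PP v_p=v_p$ and
\begin{align*}
\frac d{dt}\int v_p\cdot\phi&=\int\bigl(v_p\cdot(\dt+u_p\cdot\nabla)\phi-\nabla v_p:\nabla\phi-\kappa v_p^\perp\cdot\phi+\theta_p\phi_3\bigr),\\
\frac d{dt}\int\theta_p\psi&=\int\bigl(\theta_p(\dt+u_p\cdot\nabla)\psi-\nabla\theta_p\cdot\nabla\psi\bigr)
\end{align*}
for all admissible $\phi$ and $\psi$, where $u_p=(v_p,\ww[v_p])$. It is \emph{strong} on $[0,T]$ if it belongs to $L^\infty H^1\cap L^2H^2$.
\end{dfn}

No energy inequality is included in this definition.

\subsection{Main theorems}\label{ss:main}

Fix $\gamma>3/2$ and $\alpha>3/4$, and let $\delta=\delta(\eps)$ satisfy
\begin{equation}\label{regime}
0<\delta\le\eps^\alpha .
\end{equation}
On the initial data we assume only that, with $M$ independent of $\eps$,
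\begin{equation}\label{data}
\int\Bigl(\rho_{0,\eps}\bigl(|v_{0,\eps}|^2+\eps^2w_{0,\eps}^2\bigr)+\frac{H(\rho_{0,\eps})}{\delta^2}\Bigr)+\|\theta_{0,\eps}\|_\infty\le M .
\end{equation}
After passing to a subsequence, there are $v_0\in L^2$ and $\theta_0\in L^\infty$ such that
\begin{equation}\label{data-lim}
\rho_{0,\eps}v_{0,\eps}\rightharpoonup v_0,\qquad \rho_{0,\eps}\theta_{0,\eps}\rightharpoonup\theta_0\qquad\text{weakly in }L^{6/5}.
\end{equation}

\begin{thm}[Hydrostatic limit for general data]\label{t:main}
Assume \eqref{regime}--\eqref{data-lim}. For every small $\eps$, system \eqref{CF} has a global dissipative solution with the given data. Let $(\rho_\eps,u_\eps,\theta_\eps)$ be any family of such solutions. Then along a subsequence, for every $T>0$,
\begin{align*}
\rho_\eps&\to1&&\text{in }L^\infty L^{3/2},\\
(v_\eps,\theta_\eps)&\rightharpoonup(v_p,\theta_p)&&\text{weakly in }L^2H^1,\\
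(\PP v_\eps,\theta_\eps)&\to(v_p,\theta_p)&&\text{in }L^2L^2,\\
\rho_\eps w_\eps&\to\ww[v_p]&&\text{in the sense of distributions},
\end{align*}
where $(v_p,\theta_p)$ is a global weak solution of \eqref{PE} with initial data $(\PP v_0,\theta_0)$.
\end{thm}

The second theorem shows that the acoustic energy is never transferred to the limit flow.

\begin{thm}[Identification of the limit]\label{t:ident}
In the setting of Theorem \ref{t:main}, the following hold.
\begin{enumerate}
\item For every $t\ge0$,
\begin{equation}\label{EE}
\frac12\|v_p(t)\|_2^2+\int_0^t\|\nabla v_p\|_2^2=\frac12\|\PP v_0\|_2^2+\int_0^t\!\!\int\theta_p\ww[v_p].
\end{equation}
\item If \eqref{PE} has a strong solution on $[0,T]$ with data $(\PP v_0,\theta_0)$, then $(v_p,\theta_p)$ equals it on $[0,T]$, and the whole family converges there.
\item If the data are well prepared, in the sense that
\begin{equation}\label{WP}
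\limsup_{\eps\to0}E_\eps(0)\le\int\Bigl(\frac12|\PP v_0|^2-\frac12g^2\eta^2-\theta_0\eta\Bigr),
\end{equation}
then along the subsequence $v_\eps\to v_p$ and $\eps w_\eps\to0$ strongly in $L^2H^1$, for every $T$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{t:main}]
Existence is Proposition \ref{p:exist} in section \ref{ss:exist}. The convergence is proved in section \ref{s:conv}, using the identities of section \ref{ss:summary}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ident}]
Parts 1 and 2 follow from Proposition \ref{p:unique}. Part 3 is proved in section \ref{ss:wp}.
\end{proof}

\begin{rmk}
By the theorem of Cao and Titi \cite{CT}, data in $H^1$ generate a strong solution of \eqref{PE} on every interval $[0,T]$. Their theorem is stated for a basin with lateral walls. The horizontally periodic case has the same proof, without the lateral boundary terms; see also \cite{LiT} for $\theta_p=0$. So if $\PP v_0,\theta_0\in H^1$, then all dissipative solutions converge to this one solution, for all time. No condition beyond \eqref{data} is placed on $\rho_{0,\eps}$, on $w_{0,\eps}$, or on the gradient part of the horizontal velocity.
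\end{rmk}

\begin{rmk}
Condition \eqref{regime} includes the scaling $\delta=\eps$ of \cite{LL}. We do not claim that the exponent $3/4$ is optimal. The restriction $\gamma>3/2$ is the usual one for weak solutions, and it excludes the isothermal law. Our results give no uniform bounds in higher norms. They also do not cover the case $\delta=1$ of \cite{LT}, where the acoustic displacement of general data is no longer small.
\end{rmk}

\section{Uniform-in-$\eps$ estimates}\label{s:uniform}

We drop the subscript $\eps$, fix $T>0$, and take $\eps$ small. Constants $C$ may depend on $T$, on $M$, on the fixed parameters and on the test functions, but not on $\eps$. We may assume $\alpha\le1$. Choose $\beta\in(1/2,2\alpha/3)$ and put $\lambda=\eps^{-\beta}$. Then
\begin{equation}\label{scales}
\eps\lambda^2\to\infty,\qquad \eps\lambda\to0,\qquad \delta^2\lambda^3\log\lambda\to0 .
\end{equation}
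Let $\chi$ be a smooth radial function on $\mathbb R^3$, supported in the unit ball and equal to $1$ on the ball of radius $1/2$. Define $f_\lambda$ by multiplying $\hat f_n$ by $\chi(n/\lambda)$. We often use Bernstein's inequalities
\[
\|f_\lambda\|_{s'}\le C\lambda^{3/s-3/s'}\|f\|_s\quad(s\le s'),\qquad \|\nabla f_\lambda\|_s\le C\lambda\|f_\lambda\|_s .
\]

\subsection{Energy estimates}

Introduce
\begin{gather*}
r=\frac{\rho-1}\delta,\qquad q=r+g\eta,\qquad \Pi=\frac{\gamma-1}{\delta^2}\bigl(H(\rho)+\mathfrak e\bigr),\\
W=\eps w,\qquad j=\rho v,\qquad J=\rho W .
\end{gather*}
Split $r=r_1+r_2$, where $r_1=r\mathbf 1_{\{|\rho-1|\le1/2\}}$.

\begin{lem}\label{l:energy}
We have
\begin{equation}\label{b1}
\|\sqrt\rho\,(v,W)\|_{L^\infty L^2}+\|\Pi\|_{L^\infty\mathcal M}+\|\theta\|_{L^\infty L^\infty}+\|(v,W,\theta)\|_{L^2H^1}\le C,
\end{equation}
where $\mathcal M$ is the space of finite measures. Uniformly in time,
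\begin{gather}
\|r_1\|_2\le C,\qquad \|\delta r_1\|_\infty\le1,\qquad \|r_2\|_1\le C\delta,\qquad \|\delta r_2\|_{3/2}\le C\delta^{4/3},\label{b2}\\
\|(\rho-1)f\|_{6/5}\le C\delta\|f\|_{H^1}\qquad\text{for all }f\in H^1,\label{b3}\\
\|(r_\lambda,q_\lambda,j_\lambda,J_\lambda)\|_2\le C,\qquad \|\rho_\lambda-1\|_\infty\le C\delta\lambda^{3/2}.\label{b4}
\end{gather}
Moreover,
\begin{equation}\label{b5}
\|(j-v)_\lambda\|_{L^2H^1}+\|(J-W)_\lambda\|_{L^2H^1}\le C\delta\lambda^{3/2}.
\end{equation}
The same bounds hold with $4\lambda$ in place of $\lambda$.
\end{lem}

\begin{proof}
Let $X=\delta^{-2}\int H(\rho)$. Since $|\rho-1|\le C(H^{1/2}+H)$, we have $\|r\|_1\le C(X^{1/2}+\delta X)$. The gravitational term in $E$ is therefore absorbed by $X$. The terms containing $\theta$ in \eqref{EI} are bounded, by conservation of mass and Definition \ref{d:sol}. Thus \eqref{EI} bounds $X$, $\Pi$, the kinetic energy and the dissipation.

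We have $(\rho-1)^2\le CH$ where $|\rho-1|\le1/2$, and $|\rho-1|+|\rho-1|^{3/2}\le CH$ elsewhere. This gives \eqref{b2}. Then \eqref{b3} follows from H\"older's inequality and $H^1\subset L^6$.

If $c$ is the mean of $v$, then $|c|^2\int\rho\le2\int\rho|v|^2+C\|\rho\|_{3/2}\|\nabla v\|_2^2$. Hence $v$ is bounded in $L^2H^1$. The same holds for $W$, which vanishes on the walls. This proves \eqref{b1}.

Each of $r,j,J$ is the sum of a function bounded in $L^2$ and a function of size $C\delta$ in $L^1$. For $j$ and $J$, split according to whether $\rho\le3/2$. Bernstein's inequality and $\delta\lambda^{3/2}\le1$ give \eqref{b4}. Finally,
\[
\|(j-v)_\lambda\|_{H^1}\le C\lambda^{3/2}\|\delta r_1v\|_{3/2}+C\lambda^2\|\delta r_2v\|_{6/5}
\le C\bigl(\delta\lambda^{3/2}+\delta^{4/3}\lambda^2\bigr)\|v\|_{H^1},
\]
and likewise for $J-W$. Since $\delta^{4/3}\lambda^2=(\delta\lambda^{3/2})^{4/3}$, we obtain \eqref{b5}.
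\end{proof}

\subsection{Estimates for the acoustic waves}

The continuity equation and the vertical momentum equation read
\begin{equation}\label{vert}
\eps\delta\,\dt q+\dz J=-\eps\dvh j,\qquad \eps\delta\,\dt J+\dz q=\delta F,
\end{equation}
where
\[
F=-\eps\dvh(Jv)-\dz(JW+\Pi)+\eps\Delta W+\rho\theta-gr\qquad\text{in }\Omega .
\]
The vertical averages of the first two equations of \eqref{CF} read
\begin{equation}\label{hor}
\delta\,\dt\ol q+\dvh\ol j=0,\qquad \delta\,\dt\ol j+\nh\ol q=\delta G,
\end{equation}
where $G=-\dvh\ol{j\otimes v}-\nh\ol\Pi+\Delta_h\ol v-\kappa\ol j^\perp$.

The energy gives no regularity for $q$. The next estimate transfers to $q$ the regularity of the velocity, up to an error of size $\delta$ in each Fourier mode.

\begin{prop}\label{p:modes}
There are numbers $a_n\ge0$, depending on $\eps$, such that
\begin{equation}\label{modes}
\|\hat q_n\|_{L^2(0,T)}\le\frac{a_n}{|n|}+C\delta\quad\text{for }0<|n|\le2\lambda,\qquad \sum_na_n^2\le C .
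\end{equation}
\end{prop}

\begin{proof}
In this proof $\|\cdot\|$ is the norm of $L^2(0,T)$. By \eqref{scales}, $\eps|n|$ and $\delta|n|$ are bounded.

Suppose first that $m\ne0$. By \eqref{b1} and \eqref{b2}, the quantities $Jv$, $JW$, $\Pi$, $\rho\theta$ and $r$ are bounded in $L^\infty\mathcal M$. Hence
\[
|\hat F_n|\le C|m|+\eps|n|^2|\hat W_n| .
\]
Take the $n$-th coefficient of the second equation in \eqref{vert}, multiply it by the complex conjugate of $im\hat q_n$, and integrate in time. In the term containing $\dt\hat J_n$, integrate by parts and use the first equation. This gives
\begin{align*}
m^2\|\hat q_n\|^2\le{}&\delta|m|\,\|\hat F_n\|\,\|\hat q_n\|+|m|\,\|\hat J_n\|\bigl(|m|\,\|\hat J_n\|+\eps|k|\,\|\hat j_n\|\bigr)\\
&+\eps\delta|m|\sum_{t=0,T}|\hat J_n|\,|\hat q_n| .
\end{align*}

Suppose next that $m=0$. Then $|\hat G_n|\le C|k|+|k|^2|\hat v_n|$. The same computation applied to \eqref{hor}, with the multiplier $ik\hat q_n$, gives
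\[
|k|^2\|\hat q_n\|^2\le\delta|k|\,\|\hat G_n\|\,\|\hat q_n\|+|k|^2\|\hat j_n\|^2+\delta|k|\sum_{t=0,T}|\hat j_n|\,|\hat q_n| .
\]

For $m\neq0$ we have $\eps/|m|\le C/|n|$. In both cases Young's inequality therefore yields
\[
\|\hat q_n\|^2\le C\delta^2+C\|(\hat j_n,\hat J_n,\hat v_n,\hat W_n)\|^2+\frac{C\delta}{|n|}\sum_{t=0,T}|(\hat j_n,\hat J_n)|\,|\hat q_n| .
\]
Define $a_n^2$ as $|n|^2$ times the sum of the last two terms. By \eqref{b1}, \eqref{b4} and \eqref{b5} at frequency $4\lambda$, the sum of $a_n^2$ over $0<|n|\le2\lambda$ is at most $C+C\delta\lambda$.
\end{proof}

We shall use \eqref{modes} together with the elementary bounds
\begin{equation}\label{sums}
\sum_{|n|\le2\lambda}\frac1{(1+|m|)^2}\le C\lambda^2,\qquad \sum_{|n|\le2\lambda}\frac{|n|}{1+|m|}\le C\lambda^3\log\lambda .
\end{equation}

\subsection{The filtered mass coordinate}

By \eqref{b4}, $\rho_\lambda\to1$ uniformly. We can thus define
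\begin{equation}\label{Z}
Z(t,x,z)=\frac1{\ol\rho_\lambda(t,x)}\int_0^z\rho_\lambda(t,x,z')\,dz' .
\end{equation}
The function $Z-z$ is periodic, odd in $z$, smooth in space and $C^1$ in time. It satisfies
\begin{equation}\label{Z2}
\ol\rho_\lambda\,(Z-z)=\delta(\zeta-gs),\qquad\text{where}\quad \zeta=\int_0^z\wt q_\lambda\,dz',\quad s=\int_0^z\eta_\lambda\,dz' .
\end{equation}
Put
\[
\mu=|Z-z|+|\ol\rho_\lambda-1|,\qquad \Gamma(t)=\bigl\|\,\mu+|\nabla(Z-z)|+|\nh\ol\rho_\lambda|\,\bigr\|_\infty .
\]

\begin{lem}\label{l:Z}
We have $\mu\le C\delta\,\ol{|r_\lambda|}$. In particular, uniformly in time,
\begin{equation}\label{mu}
\|\mu\|_2\le C\delta,\qquad \|\mu\|_\infty\le C\delta\lambda^{3/2}.
\end{equation}
Moreover, $\Gamma\to0$ in $L^2(0,T)$.
\end{lem}

\begin{proof}
The bounds on $\mu$ follow from \eqref{Z} and \eqref{b4}. Also, $\dz Z=\rho_\lambda/\ol\rho_\lambda$ tends to $1$ uniformly. By \eqref{Z2},
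\[
|\nh Z|+|\nh\ol\rho_\lambda|\le C\delta\bigl(|\nh\zeta|+|\nh\ol q_\lambda|\bigr).
\]
By \eqref{modes}, \eqref{sums} and the Cauchy--Schwarz inequality, the norm of the right-hand side in $L^2L^\infty$ is at most
\[
C\delta\sum_{0<|n|\le\lambda}\frac{|n|}{1+|m|}\Bigl(\frac{a_n}{|n|}+\delta\Bigr)\le C\bigl(\delta\lambda+\delta^2\lambda^3\log\lambda\bigr).
\]
This tends to zero by \eqref{scales}.
\end{proof}

The filtered continuity equation gives
\[
\ol\rho_\lambda\,\dt Z=-(\rho w)_\lambda-\int_0^z\dvh j_\lambda\,dz'+Z\dvh\ol j_\lambda .
\]
Consequently,
\begin{equation}\label{DZ}
(\dt+u\cdot\nabla)Z=v\cdot\nh Z+\omega+\frac K{\ol\rho_\lambda},
\end{equation}
where
\[
\omega=\frac{\ww[j_\lambda]+(Z-z)\dvh\ol j_\lambda}{\ol\rho_\lambda},\qquad K=\rho_\lambda w-(\rho w)_\lambda .
\]
The vertical velocity now appears only through the commutator $K$.

\subsection{Estimates for the nonlinearities}

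Write $\psi^Z=\psi(t,x,Z(t,x,z))$. If $\psi$ is admissible, then $\psi^Z$ is $C^1$ and even in $z$, so it may be used in Definition \ref{d:sol}. In the rest of this section, $o(1)$ denotes a function of time that tends to zero in $L^1(0,T)$.

\begin{prop}[Transport]\label{p:transport}
Let $f$ be $\theta$ or a component of $v$, and let $\psi$ be admissible. Then
\[
\int\bigl(\rho f(\dt+u\cdot\nabla)\psi^Z-\nabla f\cdot\nabla\psi^Z\bigr)=\mathcal T(f,\psi)+o(1),
\]
where
\[
\mathcal T(f,\psi)=\int\Bigl(f\bigl(\dt\psi+v\cdot\nh\psi+\ww[j_\lambda]\dz\psi\bigr)-\nabla f\cdot\nabla\psi\Bigr).
\]
\end{prop}

\begin{proof}
By \eqref{DZ},
\[
(\dt+u\cdot\nabla)\psi^Z=(\dt\psi)^Z+v\cdot(\nh\psi)^Z+(\dz\psi)^Z\Bigl(v\cdot\nh Z+\omega+\frac K{\ol\rho_\lambda}\Bigr).
\]

\noindent\textbf{Step 1:} the terms without $K$.
The functions $\rho f$ and $\rho fv$ are bounded in $L^\infty L^1$. So we may replace $Z$ by $z$ in the first two terms, and drop $v\cdot\nh Z$, at a cost $C\Gamma$. By \eqref{b3}, we may then replace $\rho$ by $1$ in these terms. In the viscous term, replacing $\psi^Z$ by $\psi$ costs $C\Gamma\|\nabla f\|_2$.

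The field $j_\lambda$ is bounded in $L^2H^1$, and
\[
\|\omega\|_6\le C\lambda\|j_\lambda\|_{H^1},\qquad \|(\dz\psi)^Z\omega-\ww[j_\lambda]\dz\psi\|_2\le C\|\mu\|_\infty\|j_\lambda\|_{H^1}.
\]
By \eqref{b3} and \eqref{mu}, the term containing $\omega$ differs from $\int f\,\ww[j_\lambda]\dz\psi$ by at most $C\delta\lambda^{3/2}\|f\|_{H^1}\|j_\lambda\|_{H^1}$. All these errors are $o(1)$.

\smallskip
\noindent\textbf{Step 2:} the commutator.
Write $K=w-w_\lambda+K_1+K_2$, with $K_i=\delta\bigl((r_i)_\lambda w-(r_iw)_\lambda\bigr)$. If $\mathcal K_\lambda$ is the convolution kernel of the filter on $\mathbb R^3$, then
\[
K_1=\int_{\mathbb R^3}\mathcal K_\lambda(y)\,\delta r_1(\cdot-y)\,\bigl(w-w(\cdot-y)\bigr)\,dy .
\]
Interpolation between $L^2$ and $L^6$ gives $\|w-w(\cdot-y)\|_3\le C|y|^{1/2}\|w\|_{H^1}$. By \eqref{b2},
\begin{gather*}
\|K_1\|_{6/5}\le C\delta\lambda^{-1/2}\|w\|_{H^1},\qquad \|K_1\|_3+\|w-w_\lambda\|_3\le C\lambda^{-1/2}\|w\|_{H^1},\\
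\|K_1\|_6+\|w-w_\lambda\|_6\le C\|w\|_{H^1}.
\end{gather*}
Applying the inequalities of Bernstein and H\"older to each of the two terms of $K_2$, we get
\[
\|K_2\|_\sigma\le C\delta^{4/3}\lambda^{5/2-3/\sigma}\|w\|_6\qquad\text{for }6/5\le\sigma\le6 .
\]
Since $\delta\le\lambda^{-3/2}$, it follows that
\begin{equation}\label{K}
\lambda^2\|K_1+K_2\|_{6/5}+\lambda^{1/2}\|K\|_3+\|K\|_6\le C\|w\|_{H^1}.
\end{equation}

By \eqref{b2} and \eqref{mu}, we can write
\[
\frac{\rho\,(\dz\psi)^Z}{\ol\rho_\lambda}=\dz\psi+b_1+b_2,\qquad \|b_1\|_2\le C\delta,\quad \|b_2\|_{3/2}\le C\delta^{4/3}.
\]
The term that remains to be estimated is therefore
\[
\int f\dz\psi\,(w-w_\lambda)+\int f\dz\psi\,(K_1+K_2)+\int fb_1K+\int fb_2K .
\]
The functions $f\dz\psi$ and $w$ belong to $H^1(\T^3)$, and $|1-\chi(n/\lambda)|\le C|n|^2/\lambda^2$. So Parseval's identity bounds the first integral by $C\lambda^{-2}\|f\|_{H^1}\|w\|_{H^1}$. The other three obey the same bound, by \eqref{K} and $\|f\|_6\le C\|f\|_{H^1}$. The total is at most
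\[
\frac C{\eps\lambda^2}\,\|f\|_{H^1}\|W\|_{H^1},
\]
which is $o(1)$ by \eqref{scales} and \eqref{b1}.
\end{proof}

For an admissible field $\phi$, set
\[
\mathcal B(q,\zeta)=\int q\,\dvh(\zeta\,\dz\phi).
\]
Let $f^N$ denote the sum of the Fourier modes of $f$ with $|n|\le N$.

\begin{prop}[Pressure]\label{p:pressure}
For every admissible field $\phi$,
\begin{equation}\label{press}
\int\bigl(\delta^{-1}q+\Pi\bigr)\dvh(\phi^Z-\phi)=\mathcal B(q,\zeta)-g\mathcal B(q,s)+o(1).
\end{equation}
For all large $N$, with $C$ independent of $N$,
\begin{equation}\label{tail}
\limsup_{\eps\to0}\bigl\|\mathcal B(q,\zeta)-\mathcal B(q^N,\zeta^N)\bigr\|_{L^1(0,T)}\le\frac CN .
\end{equation}
\end{prop}

\begin{proof}
Since $|\dvh(\phi^Z-\phi)|\le C\Gamma$, the contribution of $\Pi$ is $o(1)$. By \eqref{Z2}, $\phi^Z-\phi=\delta(\zeta-gs)\dz\phi+R$, where
\[
R=\bigl(\phi^Z-\phi-(Z-z)\dz\phi\bigr)-(\ol\rho_\lambda-1)(Z-z)\dz\phi .
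\]
Taylor's formula gives $|\nh R|\le C\mu\Gamma$. By Lemma \ref{l:Z}, \eqref{b2} and \eqref{b4},
\begin{align*}
\frac1\delta\int|q|\,|\nh R|&\le C\Gamma\int|q|\,\ol{|r_\lambda|}\\
&\le C\Gamma\bigl(\|r_1+g\eta\|_2\|r_\lambda\|_2+\|r_2\|_1\|r_\lambda\|_\infty\bigr)\le C\Gamma .
\end{align*}
This proves \eqref{press}.

Next, $\mathcal B(q,\zeta)=\sum c_{n,n'}\hat q_n\hat\zeta_{n'}$. Here $|c_{n,n'}|\le C|n|$, and $c_{n,n'}=0$ unless $|n+n'|$ is bounded in terms of the degree of $\phi$. Also $|\hat\zeta_{n'}|\le C|\hat q_{n'}|/(1+|m'|)$, and $\hat\zeta_{n'}=0$ for $|n'|>\lambda$. For large $N$, the difference in \eqref{tail} thus involves only modes of length between $N/2$ and $2\lambda$. By \eqref{modes} and \eqref{sums}, its norm is at most
\[
C\sum_{N/2<|n|\le2\lambda}\frac{|n|}{1+|m|}\Bigl(\frac{a_n}{|n|}+\delta\Bigr)^2\le\frac CN+C\delta^2\lambda^3\log\lambda .
\]
Now \eqref{tail} follows from \eqref{scales}.
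\end{proof}

\subsection{Summary of the uniform estimates}\label{ss:summary}

Test the equation for $\theta$ with $\psi^Z$. Proposition \ref{p:transport} gives
\begin{equation}\label{Id1}
\frac d{dt}\int\rho\theta\,\psi^Z=\mathcal T(\theta,\psi)+o(1).
\end{equation}

Now test the horizontal momentum equation with $\phi^Z$ and the vertical one with $\phi_3$, and add the results. Since $\dz\phi_3=-\dvh\phi$, the pressure terms combine into the left-hand side of \eqref{press}. The other terms on the right coming from the vertical equation are
\[
\int\Bigl(\eps J(\dt+v\cdot\nh)\phi_3-\eps\nabla W\cdot\nabla\phi_3+JW\dz\phi_3+(\rho\theta-gr)\phi_3\Bigr).
\]
The two terms with a factor $\eps$ are $o(1)$. By \eqref{b3} we may replace $JW$ by $W^2$ and $\rho\theta$ by $\theta$. We may replace $r$ by $q$, because $\phi_3$ has zero horizontal mean. Using Propositions \ref{p:transport} and \ref{p:pressure}, we arrive at
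\begin{equation}\label{Id2}
\frac d{dt}\int\bigl(j\cdot\phi^Z+\eps J\phi_3\bigr)=\mathcal T(v,\phi)+\int\bigl(\theta\phi_3-\kappa v^\perp\cdot\phi\bigr)+\mathcal A+o(1).
\end{equation}
Here $\mathcal T(v,\phi)$ is summed over the components, and
\begin{equation}\label{A}
\mathcal A=\int W^2\dz\phi_3+\mathcal B(q,\zeta)-g\mathcal B(q,s)-g\int q\phi_3 .
\end{equation}
By Lemma \ref{l:energy} and \eqref{tail}, the right-hand sides of \eqref{Id1} and \eqref{Id2} are bounded in $L^1(0,T)$.

\section{Convergence to the primitive equations}\label{s:conv}

\subsection{Averaging of the acoustic waves}

Write $v=\PP v+\nh\Psi$, where $\Psi$ does not depend on $z$.

\begin{prop}\label{p:avg}
We have $\nh\Psi\rightharpoonup0$ in $L^2H^1$. For every admissible field $\phi$,
\begin{equation}\label{avg}
\int_0^T\!\!\int\nh\Psi\otimes\nh\Psi:\nh\phi\to0,\qquad \int_0^T\mathcal A\,dt\to0 .
\end{equation}
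\end{prop}

\begin{proof}
The first assertion follows from the first equation in \eqref{hor} and from \eqref{b3}.

Fix $N$. For small $\eps$, $\zeta^N=\int_0^z\wt q^N$. The truncated fields $q^N,j^N,J^N,\zeta^N$ are bounded uniformly in time, together with all their spatial derivatives. Let $\tau=\eps\delta$. By \eqref{vert} and \eqref{hor},
\begin{equation}\label{trunc}
\begin{gathered}
\tau\dt q^N+\dz J^N,\qquad \tau\dt J^N+\dz q^N,\qquad \tau\dt\zeta^N+J^N,\\
\tau\dt\ol q^N,\qquad \delta\dt\ol j^N+\nh\ol q^N
\end{gathered}
\end{equation}
all tend to zero in $L^2C^1$. We write $A\simeq B$ if $\int_0^T\!\int(A-B)\varphi\to0$ for every $\varphi\in C^1([0,T]\times\ol\Omega)$. If $A$ is bounded, then $\tau\dt A\simeq0$ and $\delta\dt A\simeq0$.

\smallskip
\noindent\textbf{Step 1:} the linear terms.
By \eqref{trunc}, $\dz q^N\simeq0$ and $\nh\ol q^N\simeq0$ for every $N$. Since $q$ is bounded in $L^\infty L^{3/2}$, each of its weak-$*$ limits is constant in space. The function $s=s(z)$ converges uniformly, and $\dvh(s\dz\phi)$ and $\phi_3$ have zero mean. So the time integrals of the last two terms of \eqref{A} tend to zero.

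\smallskip
\noindent\textbf{Step 2:} the horizontal waves.
Let $\nh\Phi=j^N-\PP j^N$. By \eqref{b1} and \eqref{b5}, the distance from $\nh\Phi$ to $\nh\Psi$ in $L^2L^2$ is at most $C/N$, up to a term that vanishes with $\eps$. We have $\Delta_h\Phi=-\delta\dt\ol q^N$, and $\delta\dt\nh\Phi+\nh\ol q^N\to0$ in $L^2C^1$. Hence, as in \cite{LM99},
\begin{align*}
\dvh(\nh\Phi\otimes\nh\Phi)&=\tfrac12\nh|\nh\Phi|^2-\delta\dt\ol q^N\,\nh\Phi\\
&\simeq\tfrac12\nh\bigl(|\nh\Phi|^2-(\ol q^N)^2\bigr).
\end{align*}
The last expression is the gradient of a function independent of $z$, so it is orthogonal to $\phi$. Letting first $\eps\to0$ and then $N\to\infty$ gives the first limit in \eqref{avg}.

\smallskip
\noindent\textbf{Step 3:} the vertical waves.
By \eqref{b1}, \eqref{b5} and \eqref{tail}, it suffices to show that, for each fixed $N$, the time integral of
\[
\mathcal A_N=\int(J^N)^2\dz\phi_3+\mathcal B(q^N,\zeta^N)
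\]
tends to zero. We omit the superscript $N$. Since $\dz\phi_3=-\dvh\phi$ and $\zeta$ vanishes on the walls, integration by parts gives
\[
\mathcal A_N=\int\phi\cdot\bigl(2J\nh J+\dz(\zeta\nh q)\bigr)=\int\phi\cdot\bigl(2J\nh J+\wt q\,\nh q+\zeta\nh\dz q\bigr).
\]
By \eqref{trunc},
\[
\zeta\nh\dz q\simeq-\zeta\,\tau\dt\nh J\simeq\tau\dt\zeta\,\nh J\simeq-J\nh J .
\]
Up to a term whose time integral tends to zero, $\mathcal A_N$ therefore equals
\begin{align*}
&\int\phi\cdot\Bigl(\wt q\,\nh\ol q+\frac12\nh\bigl(\wt q^{\,2}+J^2\bigr)\Bigr)\\
&\qquad=-\int\Bigl(\int_0^z\wt\phi\,dz'\Bigr)\cdot\dz q\,\nh\ol q-\int\phi_3\bigl(\wt q\,\dz q+J\dz J\bigr).
\end{align*}
Using \eqref{trunc} once more,
\begin{gather*}
\dz q\,\nh\ol q\simeq-\tau\dt J\,\nh\ol q\simeq J\,\tau\dt\nh\ol q\simeq0,\\
\wt q\,\dz q+J\dz J\simeq-\tau\dt(\wt q\,J)\simeq0 .
\end{gather*}
This proves the second limit in \eqref{avg}.
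\end{proof}

\subsection{Passage to the limit}

By \eqref{b2}, $\rho\to1$ in $L^\infty L^{3/2}$. By \eqref{b1}, a subsequence of $(v,\theta)$ converges weakly in $L^2H^1$ to some $(v_p,\theta_p)$. The limit lies in $L^\infty L^2$, because $\theta$ is bounded and $\sqrt\rho\,v$ is bounded in that space and has the same weak limit as $v$. Proposition \ref{p:avg} gives $\PP v_p=v_p$.

Let $\phi$ be admissible and independent of time. By \eqref{Id2}, the function $t\mapsto\int(j\cdot\phi^Z+\eps J\phi_3)$ is bounded in $W^{1,1}(0,T)$, hence precompact in $L^2(0,T)$. By \eqref{mu} and \eqref{b3}, its distance from $\int v\cdot\phi$ in $L^2(0,T)$ tends to zero. So each Fourier coefficient of $\PP v$ is precompact in $L^2(0,T)$. Together with the bound in $L^2H^1$, this yields
\[
\PP v\to v_p\qquad\text{in }L^2L^2 .
\]
In the same way, \eqref{Id1} yields $\theta\to\theta_p$ in $L^2L^2$.

By \eqref{b5}, $j_\lambda\rightharpoonup v_p$ in $L^2H^1$. Moreover $\wt j_\lambda\to\wt v_p$ strongly in $L^2L^2$, since $v$ and $\PP v$ have the same fluctuation. Therefore
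\begin{align*}
\int_0^T\!\!\int\ww[j_\lambda]\,v\cdot\dz\phi&=\int_0^T\!\!\int\Bigl(\int_0^z\wt j_\lambda\,dz'\Bigr)\cdot\nh(v\cdot\dz\phi)\\
&\to\int_0^T\!\!\int\ww[v_p]\,v_p\cdot\dz\phi .
\end{align*}
In the term $v\otimes v:\nh\phi$, substitute $v=\PP v+\nh\Psi$. The cross terms vanish in the limit, because one factor converges strongly and the other tends weakly to zero. The term quadratic in $\nh\Psi$ vanishes by \eqref{avg}. In $\mathcal T(\theta,\psi)$, each nonlinear term contains the strongly convergent factor $\theta$.

Now integrate \eqref{Id1} and \eqref{Id2} over $(0,T)$, with $\phi$ and $\psi$ vanishing at $t=T$. By \eqref{data-lim} and \eqref{mu}, the initial terms converge to $\int\theta_0\psi(0)$ and $\int\PP v_0\cdot\phi(0)$. The term $\mathcal A$ disappears by \eqref{avg}. We obtain the identities of Definition \ref{d:PE}, with data $(\PP v_0,\theta_0)$. They imply that $(v_p,\theta_p)$ has a weakly continuous representative which takes these initial values.

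Finally, the continuity equation gives $\rho w=-\int_0^z(\dt\rho+\dvh j)\,dz'$, and this converges to $\ww[v_p]$ in the sense of distributions. A diagonal argument in $T$ completes the proof of convergence in Theorem \ref{t:main}.

\section{Identification of the limit}\label{s:ident}

\subsection{Energy equality and uniqueness}

The following lemma is the usual renormalization argument for a parabolic equation with square-integrable drift; compare \cite{LBL}.

\begin{lem}\label{l:renorm}
On $(0,T)\times\T^3$, let $U\in L^2L^2$ be divergence free, and let $f\in L^2H^1$ be weakly continuous on $[0,T]$ with values in $L^2$. Suppose that $\dt f+U\cdot\nabla f-\Delta f=S$, where $S$ and $Sf$ are integrable. Then for every $t$, with integrals over $\T^3$,
\[
\frac12\int f(t)^2+\int_0^t\!\!\int|\nabla f|^2=\frac12\int f(0)^2+\int_0^t\!\!\int Sf .
\]
\end{lem}

\begin{proof}
For $L>0$, let $B_L(y)=L^2\log\cosh(y/L)$. Both $B_L'$ and $B_L''$ are bounded, and $S-U\cdot\nabla f$ is integrable. Mollify the equation in space, multiply it by $B_L'$ of the mollified solution, and remove the mollification. This gives
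\[
\Bigl[\int B_L(f)\Bigr]_0^t+\int_0^t\!\!\int B_L''(f)|\nabla f|^2=\int_0^t\!\!\int\bigl(SB_L'(f)-U\cdot\nabla B_L(f)\bigr).
\]
The term containing $U$ vanishes, since $B_L(f)\in L^2H^1$ and $\dv U=0$. We have $0\le B_L''\le1$, $|B_L'(y)|\le|y|$ and $0\le B_L(y)\le y^2/2$. Let $L\to\infty$ and use dominated convergence.
\end{proof}

Let $[f]$ denote the norm of $f$ in $L^4(\T^2;L^2(0,\pi))$. The two-dimensional Ladyzhenskaya inequality gives
\begin{equation}\label{Lady}
[f]\le C\|f\|_2^{1/2}\|f\|_{H^1}^{1/2}.
\end{equation}

\begin{prop}\label{p:unique}
Every weak solution of \eqref{PE} satisfies \eqref{EE}, with $v_p(0)$ in place of $\PP v_0$. It coincides on $[0,T]$ with any strong solution that has the same data.
\end{prop}

\begin{proof}
We omit the subscript $p$, so that $u=(v,\ww[v])\in L^2L^2$. The first equation of \eqref{PE} holds in the sense of distributions on $\T^3$, with
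\[
\nh P=-(1-\PP)\Bigl(\dvh\ol{v\otimes v}+\kappa\ol v^\perp\Bigr)+\PP\,\nh\int_0^z\theta\,dz' .
\]
Indeed, for test fields in the range of $\PP$ this is Definition \ref{d:PE}. For gradients of functions of $(t,x)$ it follows from the formula for $\nh P$.

By \eqref{Lady}, $[v]\in L^4(0,T)$. Hence $\dvh\ol{v\otimes v}$ belongs to $L^{4/3}((0,T)\times\T^2)$, and so does its image under $1-\PP$. This part of $\nh P$ does not depend on $z$, and $\ol{|v|}\in L^4((0,T)\times\T^2)$. The remaining parts of $\nh P$ lie in $L^2L^2$. Thus $|\nh P|\,|v|$ is integrable, and
\[
-\int\nh P\cdot v=-\int\Bigl(\nh\int_0^z\theta\,dz'\Bigr)\cdot v=\int\theta\,\ww[v].
\]
Applying Lemma \ref{l:renorm} to the two components of $v$ gives \eqref{EE}.

Let $(v_*,\theta_*)$ be a strong solution, and set $V=v-v_*$, $\Theta=\theta-\theta_*$. Then
\begin{align*}
(\dt+u\cdot\nabla-\Delta)V&=-\nh(P-P_*)-\kappa V^\perp-V\cdot\nh v_*-\ww[V]\dz v_*,\\
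(\dt+u\cdot\nabla-\Delta)\Theta&=-V\cdot\nh\theta_*-\ww[V]\dz\theta_* .
\end{align*}
Write $Y=(V,\Theta)$ and $Y_*=(v_*,\theta_*)$. Since $\sup_z|\ww[V]|$ has norm at most $C\|\nabla V\|_2$ in $L^2(\T^2)$, \eqref{Lady} gives
\begin{align*}
\int\bigl(|V|+|\ww[V]|\bigr)|\nabla Y_*|\,|Y|&\le C\|Y\|_{H^1}[\nabla Y_*]\,[Y]+\|\nabla Y_*\|_2\|Y\|_3\|Y\|_6\\
&\le C\|Y_*\|_{H^1}^{1/2}\|Y_*\|_{H^2}^{1/2}\|Y\|_2^{1/2}\|Y\|_{H^1}^{3/2}.
\end{align*}
This is integrable in time, so Lemma \ref{l:renorm} applies to each component of $Y$. The pressure contributes $\int\Theta\,\ww[V]\le C\|Y\|_2\|\nabla Y\|_2$. Young's inequality gives
\[
\|Y(t)\|_2^2\le C\int_0^t\bigl(1+\|Y_*\|_{H^1}^2\|Y_*\|_{H^2}^2\bigr)\|Y\|_2^2 .
\]
By Gr\"onwall's inequality, $Y=0$.
\end{proof}

If a strong solution exists on $[0,T]$, then every subsequence in Theorem \ref{t:main} has a further subsequence converging to it. Hence the whole family converges on $[0,T]$. This proves parts 1 and 2 of Theorem \ref{t:ident}.

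\subsection{Well-prepared data}\label{ss:wp}

Assume \eqref{WP}. Testing the equation for $\theta_p$ with $\eta$ and using \eqref{EE}, we find
\begin{equation}\label{EEp}
\Bigl[\int\Bigl(\frac12|v_p|^2-\theta_p\eta\Bigr)\Bigr]_0^t+\int_0^t\|\nabla v_p\|_2^2=\int_0^t\!\!\int\dz\theta_p .
\end{equation}
The Legendre transform $\sup_{\rho\ge0}\bigl(y(\rho-1)-H(\rho)\bigr)$ equals $y^2/2+O(|y|^3)$ for small $y$. Taking $y=-\delta g\eta$ gives the pointwise bound
\[
\delta^{-2}H(\rho)+gr\eta\ge-\tfrac12g^2\eta^2-C\delta .
\]
Insert this in \eqref{EI} and integrate over $t\in(0,T')$, where $T'>T$. The terms containing $\theta$ converge. By \eqref{WP} and \eqref{EEp},
\begin{align*}
&\limsup_{\eps\to0}\int_0^{T'}\Bigl(\frac12\|\sqrt\rho\,v\|_2^2+(T'-t)\bigl(\|\nabla v\|_2^2+\|\nabla W\|_2^2\bigr)\Bigr)dt\\
&\qquad\le\int_0^{T'}\Bigl(\frac12\|v_p\|_2^2+(T'-t)\|\nabla v_p\|_2^2\Bigr)dt .
\end{align*}
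Since $\sqrt\rho\,v\rightharpoonup v_p$ and $\nabla v\rightharpoonup\nabla v_p$, weak lower semicontinuity forces $\nabla v\to\nabla v_p$ and $\nabla W\to0$ in $L^2(0,T;L^2)$. The spatial mean of $v$ is that of $\PP v$, which converges in $L^2(0,T)$, and $W$ vanishes on the walls. This proves part 3 of Theorem \ref{t:ident}.

\subsection{Existence of dissipative solutions}\label{ss:exist}

\begin{prop}\label{p:exist}
Let $\gamma>3/2$ and $\eps,\delta>0$. For data of finite energy with $\rho_0\not\equiv0$ and $\theta_0\in L^\infty$, system \eqref{CF} has a global dissipative solution.
\end{prop}

\begin{proof}
We use the standard semi-Galerkin scheme; compare \cite{F,AFN}. In this proof the superscript $N$ labels the approximation. Choose smooth data on $\T^3$, with the required parities, such that $\rho_0^N>0$, $u_0^N$ is a trigonometric polynomial of degree at most $N$, $|\theta_0^N|\le\|\theta_0\|_\infty$, and
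\[
\rho_0^N\to\rho_0\ \text{in }L^\gamma,\qquad \sqrt{\rho_0^N}\,u_0^N\to\sqrt{\rho_0}\,u_0\ \text{in }L^2,\qquad \theta_0^N\to\theta_0\ \text{a.e.}
\]
We seek $u^N$ among such polynomials. The first and fourth equations of \eqref{CF}, which are linear once $u^N$ is given, are solved exactly. The momentum equations are projected onto the same space of polynomials. A fixed point argument gives a local solution.

This solution satisfies the maximum principle and the energy identity for $\theta^N$, and it satisfies \eqref{EI} with equality and with $\mathfrak e=0$. As in Lemma \ref{l:energy}, $u^N$ is bounded in $L^2H^1$; here the gravitational term is absorbed because $H$ is superlinear. In finite dimensions this also bounds $u^N$ in $L^2W^{1,\infty}$. So $\rho^N$ stays bounded and positive on bounded intervals, and the solution is global.

Now let $N\to\infty$. The quantities $\rho^N$ and $\rho^N\theta^N$ are bounded in $L^\infty L^\gamma$, and $\rho^Nu^N$ is bounded in $L^\infty L^{2\gamma/(\gamma+1)}$. By the equations, each of their Fourier coefficients is equicontinuous in time. Since $2\gamma/(\gamma+1)>6/5$, both spaces embed compactly in $H^{-1}$. Along a subsequence, the three quantities therefore converge in $C([0,T];H^{-1})$, while $(u^N,\theta^N)\rightharpoonup(u,\theta)$ in $L^2H^1$. This identifies their limits as $\rho$, $\rho\theta$ and $\rho u$. It also gives the convergence of $\rho^Nu^N\otimes u^N$ and $\rho^N\theta^Nu^N$ to the corresponding products.

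By convexity, $H(\rho^N)$ converges weakly-$*$ in $L^\infty\mathcal M$ to $H(\rho)+\mathfrak e$, with $\mathfrak e\ge0$. Then $p(\rho^N)$ converges to $p(\rho)+(\gamma-1)\mathfrak e$. The weak formulation passes to the limit for trigonometric polynomials, and extends to $C^1$ test functions by density. The inequalities of Definition \ref{d:sol} follow from weak lower semicontinuity.
\end{proof}

\end{document}
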